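\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\dimdm}{\ensuremath{\mathrm{dim}_{\mathrm{DM}}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}

\title{A short proof that proper $d$-tilings have Dushnik-Miller
  dimension at most $d+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Schnyder, a graph is planar exactly when its
Dushnik-Miller dimension is at most three. This applies to the contact
graph of a tiling with rectangles in which no four rectangles meet.
Francis and Gon\c{c}alves extended that bound to $\RR^d$: a tiling with
axis parallel boxes, no $d+2$ of which meet, induces a simplicial
complex of Dushnik-Miller dimension at most $d+1$. We give a short and
self-contained proof of their theorem. The main difficulty is to order
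the boxes consistently with all $d$ coordinates. We obtain this order
by iterating an explicit successor map, without slicing, perturbing or
deforming the tiling.
\end{abstract}

\section{Introduction}

Cut a square into axis parallel rectangles so that no point lies in
four of them. The contact graph of the rectangles is then planar, and
the graphs with such representations were determined by
C.~Thomassen~\cite{Tho}. By W.~Schnyder's characterization of
planarity~\cite{S89} they have Dushnik-Miller dimension at most three,
and a construction of H.~Zhang~\cite{Z10} reads a Schnyder wood directly
off the rectangles. Starting from this construction, M.C.~Francis and
D.~Gon\c{c}alves~\cite[Theorem~3]{FG} proved that the simplicial complex
induced by any proper $d$-tiling has Dushnik-Miller dimension at most
$d+1$.

This paper gives a simpler proof of that theorem. Of the $d+1$ orders
required, $d$ are given by the coordinates, and the work lies in finding
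the last one. In~\cite{FG}, the only earlier proof we know of, it is
found by deleting a corner box, stretching other boxes over the hole,
and checking that the new tiling is proper. This check needs a
perturbation to general position, and the fact that the maximal walls of
the tiling, called separations, are boxes. That fact is proved by
induction on $d$ through hyperplane sections, which are shown to be
proper with the Graham-Pollak Theorem. Checking the $d+1$ orders then
needs a formula for the dimension of every intersection of boxes, proved
by a double induction.

Our proof has none of these steps. From a box $A$ we pass to a
separation that ends at the top corner of $A$, and from there to the box
that starts at the bottom corner of this separation. This map is
injective, and iterating it lists all the boxes in the required order.
The $d+1$ orders are then checked by one extremal choice, which involves
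only pairs of boxes.

Several ingredients are taken from~\cite{FG}: the form of the $d+1$
orders, the notion of separation, and some local counts that we credit
where they occur. Ordering boxes through their common walls is classical
for planar floorplans~\cite{ABP}, where the relation between the order
of the rectangles and that of the walls has also been
studied~\cite{ABBMP}. N.~Bonichon, T.~Muller and A.~Tanasa~\cite{BMT}
treat higher dimensional floorplans by corner deletion, with a
definition that requires the walls to be non-crossing boxes. S.~Gao and
S.~Jackson~\cite{GJ} describe the local structure of tilings where at
most $d+1$ boxes meet. We use no result from these papers.

Section~\ref{sec:boxes} fixes the notation.
Section~\ref{sec:proper} turns properness into a count on small cubes of
a grid, and Section~\ref{sec:sep} matches boxes with separations. The
theorem is proved in Section~\ref{sec:dimdm}.

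\section{$d$-boxes and grid points}\label{sec:boxes}

In this paper a \emph{box} is a product $B=B_1\times\cdots\times B_d$ of
closed intervals, where $B_i$ has endpoints $B_i^-<B_i^+$ (possibly
infinite). Two boxes $A$ and $B$ \emph{touch} in dimension $i$ if they
intersect and $A_i\cap B_i$ is a single point. Let $\cT_{ext}$ consist
of the $2d$ boxes
\[
[-1,1]^{i-1}\times(-\infty,-1]\times\RR^{d-i}
\quad\mbox{and}\quad
[-1,1]^{i-1}\times[1,+\infty)\times\RR^{d-i},
\]
for $1\le i\le d$. They tile the outside of $[-1,1]^d$.

\begin{definition}[\cite{FG}]
A \emph{$d$-tiling} is a finite set $\cT$ of boxes with pairwise
disjoint interiors and with union $[-1,1]^d$. It is \emph{proper} if no
point of $\RR^d$ lies in more than $d+1$ boxes of $\cT\cup\cT_{ext}$.
\end{definition}

From now on $\cT$ is a fixed proper $d$-tiling. Only the order of the
endpoints matters. So we relabel the axes by an increasing bijection of
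$\RR$ that sends the finite endpoints to
$\frac12,\frac32,\ldots,n+\frac12$. Each point $x\in\ZZ^d$ now lies in
exactly one box $T(x)$ of $\cT\cup\cT_{ext}$, and $T(x)\in\cT$ if and
only if $x$ belongs to the \emph{grid} $\Gamma=\{1,\ldots,n\}^d$.
Writing $e_1,\ldots,e_d$ for the unit vectors, we have
\begin{equation}\label{eq:cut}
T(x)\ne T(x+e_i)
\iff T(x)_i^+=x_i+\tfrac12
\iff T(x+e_i)_i^-=x_i+\tfrac12 .
\end{equation}
The points $x$ and $x+e_i$ are called \emph{adjacent}. Points are
compared coordinatewise. Each $B\in\cT$ has a least grid point $\min B$
and a greatest grid point $\max B$. We set $X=T(1,\ldots,1)$ and
$Y=T(n,\ldots,n)$.

\section{Proper $d$-tilings}\label{sec:proper}

For $x\in\ZZ^d$ and a set $K$ of $k$ dimensions, the \emph{$k$-cube}
$Q(x,K)$ consists of the $2^k$ points $x+\sum_{j\in J}e_j$ with
$J\subseteq K$. Properness is used only through the next lemma. The
counts in this section are grid versions of those in the proof
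of~\cite[Lemma~5]{FG}.

\begin{lemma}\label{lem:cube}
A $k$-cube containing a point of $\Gamma$ meets at most $k+1$ boxes of
$\cT\cup\cT_{ext}$.
\end{lemma}
\begin{proof}
We use downward induction on $k$. All the boxes meeting a $d$-cube
contain its center, so the case $k=d$ holds by properness.

Let $Q$ be such a cube with $k<d$, and let $j$ be a coordinate that is
constant on $Q$. As long as $T(x+e_j)=T(x)$ for all $x\in Q$, replace
$Q$ by $Q+e_j$. This does not change the set of boxes that $Q$ meets.
One of them is in $\cT$ and thus bounded, so the process stops, and $Q$
still meets $\Gamma$. Now $T(x+e_j)\ne T(x)$ for some $x\in Q$, and
by~(\ref{eq:cut}) the box $T(x+e_j)$ misses $Q$. So $Q$ meets fewer
boxes than the $(k+1)$-cube $Q\cup(Q+e_j)$, which meets at most
$k+2$.\hfill\qed
\end{proof}

A point $x$ of a cube $Q$ is \emph{alone} in $Q$ if $T(x)\cap Q=\{x\}$.

\begin{lemma}\label{lem:alone}
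If two distinct points $x,y$ are alone in a cube $Q\subseteq\Gamma$,
then they are adjacent. Consequently, two boxes of $\cT$ touch in at
most one dimension.
\end{lemma}
\begin{proof}
Say that $Q$ is a $k$-cube. A box containing two neighbors of $x$ in $Q$
would contain $x$. So $x$ and its $k$ neighbors lie in $k+1$ distinct
boxes, and by Lemma~\ref{lem:cube} $T(y)$ is one of these. As $y$ is
alone, it is one of the neighbors.

Now let $A,B\in\cT$ touch in exactly the dimensions of a set
$K\neq\emptyset$. For $j\in K$ take the two integers nearest to the
point $A_j\cap B_j$, and for $j\notin K$ take one integer of
$A_j\cap B_j$. The product of these sets is a cube in $\Gamma$, of which
$A$ and $B$ contain one point each. These two points differ in $|K|$
coordinates, so $|K|=1$.\hfill\qed
\end{proof}

\section{Separations}\label{sec:sep}

We represent a wall of the tiling by the grid points just below it. Let
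\[
\Gamma_i=\{x\in\Gamma\ :\ x_i<n \mbox{ and } T(x)\ne T(x+e_i)\}.
\]
An \emph{$i$-separation} is a connected component of $\Gamma_i$ for the
steps $\pm e_j$ with $j\ne i$. A \emph{separation} is an $i$-separation
for some $i$, this index being part of its data. The boxes \emph{below}
an $i$-separation $S$ are the boxes $T(x)$ with $x\in S$, and those
\emph{above} $S$ are the boxes $T(x+e_i)$ with $x\in S$. Note that
\begin{equation}\label{eq:above}
B \mbox{ is above the $i$-separation } S \iff (\min B)-e_i\in S .
\end{equation}
Indeed, let $B=T(x+e_i)$ with $x\in S$. By~(\ref{eq:cut}), the grid
points of $B$ with least $i$-th coordinate, shifted by $-e_i$, form a
connected subset of $\Gamma_i$ containing $x$. The converse is clear.

The next proof combines the count of five boxes
in~\cite[Lemma~8]{FG} with the usual diamond argument~\cite{New}.

\begin{lemma}\label{lem:peak}
Let $p$ be a point of an $i$-separation $S$ such that $p+e_j\notin S$
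for all $j\ne i$. Then $p$ is the greatest point of $S$.
\end{lemma}
\begin{proof}
We first show that if $y$, $u=y+e_j$ and $v=y+e_k$ are distinct points
of $S$, then $z=y+e_j+e_k$ is in $S$. Suppose not, and let
$t=y_i+\frac12$. In dimension $i$, the box $T(z)=T(z+e_i)$ extends on
both sides of $t$, the boxes $T(u),T(v)$ end at $t$, and the boxes
$T(u+e_i),T(v+e_i)$ start at $t$. A box containing $u$ and $v$ contains
$z$, so $T(u)\ne T(v)$, and likewise $T(u+e_i)\ne T(v+e_i)$. Hence five
boxes meet $Q(y,\{i,j,k\})$, contradicting Lemma~\ref{lem:cube}.

Now let $x\in S$. Among the shortest paths from $x$ to $p$ in $S$, take
one that maximizes the sum of all the coordinates of its points. No
decreasing step is followed by an increasing one, since we could then
replace $u,y,v$ by $u,z,v$. The last step, if any, is increasing by the
assumption on $p$. So all the steps are increasing, and
$x\le p$.\hfill\qed
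\end{proof}

We can now pass from boxes to separations, and back. The parity argument
below is the one applied to the corner box in~\cite[Lemma~10]{FG}.

\begin{lemma}\label{lem:top}
Every box $A\in\cT\setminus\{Y\}$ contains the greatest point of some
separation $s(A)$. In particular, the map $s$ is injective.
\end{lemma}
\begin{proof}
Let $a=\max A$ and $K=\{j: a_j<n\}\ne\emptyset$. The point $a$ is alone
in $Q=Q(a,K)\subseteq\Gamma$. The boxes divide $Q$ into parts whose
sizes are powers of two, and $|Q|$ is even, so a second point is alone
in $Q$. By Lemma~\ref{lem:alone} it is $a+e_i$ for some $i$. Let $s(A)$
be the $i$-separation containing $a$. If $a+e_j\in s(A)$ for some
$j\ne i$, then $j\in K$ and the four points of $Q(a,\{i,j\})$ lie in
distinct boxes, contradicting Lemma~\ref{lem:cube}. So $a$ is the
greatest point of $s(A)$, by Lemma~\ref{lem:peak}.\hfill\qed
\end{proof}

\begin{lemma}\label{lem:bottom}
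There is an injective map $b$ from the separations to
$\cT\setminus\{X\}$ such that, whenever $b(S)$ is above a separation
$S'\ne S$, some box below $S$ is also above $S'$.
\end{lemma}
\begin{proof}
For each $i$-separation $S$, choose a minimal point $w$ of $S$ and let
$b(S)=T(q)$, where $q=w+e_i$. For $j\ne i$ we have $w-e_j\notin T(w)$
and $q-e_j\notin T(q)$, since otherwise~(\ref{eq:cut}) would give
$w-e_j\in S$. As also $q-e_i\notin T(q)$, we get $q=\min b(S)$. In
particular $b(S)\ne X$.

Suppose that $b(S)$ is above a $j$-separation $S'\ne S$. Then
$q-e_j\in S'$ by~(\ref{eq:above}), and thus $j\ne i$. The point $w-e_j$
is in $\Gamma$, as $w_j=q_j>1$, and it is not in $T(w)$, so it is in
$\Gamma_j$. It differs from $q-e_j$ by $e_i$, and hence it belongs to
$S'$. So the box $T(w)$, which is below $S$, is above $S'$.

This also shows that $q-e_j$ is not minimal in $S'$, whereas
$(\min b(S'))-e_j$ is. So $b(S')\ne b(S)$. Since $b(S')$ is always above
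$S'$, the map $b$ is injective.\hfill\qed
\end{proof}

\section{Simplicial complexes and Dushnik-Miller dimension}
\label{sec:dimdm}

The simplicial complex $\cS(\cT)$ has the boxes of $\cT$ as vertices,
and its faces are the sets of boxes with a common point. A
\emph{realizer} of a simplicial complex is a family of linear orders
$<_1,\ldots,<_k$ on its vertices with the following property: for each
face $F$ and each vertex $B$, there is an $i$ with $C\le_i B$ for all
$C\in F$. The \emph{Dushnik-Miller dimension} \dimdm{} is the least
size of a realizer.

\begin{lemma}\label{lem:order}
There is an injective map $h:\cT\to\ZZ$ such that $h(A)\le h(B)$
whenever $A_i^-<B_i^+$ for all $i$.
\end{lemma}
\begin{proof}
Consider the digraph on $\cT$ with an arc from $A$ to $B$ when $A$ is
below and $B$ is above a common separation. Write $A\preceq B$ if there
is a directed path, possibly of length zero, from $A$ to $B$. A step
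$+e_i$ in $\Gamma$ either stays in a box or follows an arc. So for
$x,y\in\Gamma$,
\begin{equation}\label{eq:mono}
x\le y \quad\Longrightarrow\quad T(x)\preceq T(y).
\end{equation}
Define the \emph{successor} of a box $A\ne Y$ to be $\sigma(A)=b(s(A))$.

\begin{claim}
Every in-neighbor $C$ of $\sigma(A)$ satisfies $C\preceq A$.
\end{claim}
By Lemma~\ref{lem:bottom}, $C$ is below $s(A)$ or has an arc to a box
below $s(A)$. By Lemma~\ref{lem:top} and~(\ref{eq:mono}), every box
below $s(A)$ has a path to $A$. This proves the claim.

The map $\sigma$ is injective and $X$ is not in its image. So the
sequence
\[
X,\ \sigma(X),\ \sigma^2(X),\ \ldots
\]
has no repetition, and it ends at $Y$. We show by induction that all the
in-neighbors of each term are earlier terms. The box $X$ has no
in-neighbor, by~(\ref{eq:above}). If the statement holds up to a term
$A\neq Y$, then every $C\preceq A$ is $A$ or an earlier term, so by the
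claim the statement holds for $\sigma(A)$.

By~(\ref{eq:mono}) every box has a path to $Y$, and therefore occurs in
the sequence. Let $h(A)$ be the position of $A$, so that $A\preceq B$
implies $h(A)\le h(B)$. If $A_i^-<B_i^+$ for all $i$, then
$\min A\le\max B$, and $A\preceq B$ by~(\ref{eq:mono}).\hfill\qed
\end{proof}

\begin{theorem}[Francis and Gon\c{c}alves~\cite{FG}]\label{thm:main}
Every proper $d$-tiling $\cT$ satisfies $\dimdm(\cS(\cT))\le d+1$.
\end{theorem}
\begin{proof}
Let $<_{d+1}$ sort the boxes by decreasing value of $h$. For
$1\le i\le d$, let $<_i$ sort the boxes $B$ by increasing value of
$B_i^-$, with ties broken by $<_{d+1}$.

Consider a face $F$ and a box $B\in\cT$. If $h(C)\ge h(B)$ for all
$C\in F$, then $<_{d+1}$ is as required. Otherwise, among the boxes
$A\in F$ with $h(A)<h(B)$, choose the one with $h(A)$ largest. By
Lemma~\ref{lem:order} there is an $i$ such that $A_i^+\le B_i^-$. We
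show that $C\le_i B$ for every $C\in F$. Since $C$ intersects $A$,
\[
C_i^-\le A_i^+\le B_i^- .
\]
If $C_i^-<B_i^-$ we are done, so assume that the three values are equal.
Then $A$ and $C$ are distinct and touch in dimension $i$, and by
Lemma~\ref{lem:alone} they touch in no other dimension. Hence
$A_j^-<C_j^+$ for all $j$, including $j=i$, and Lemma~\ref{lem:order}
gives $h(A)<h(C)$. By the choice of $A$ we have $h(C)\ge h(B)$. So
$C\le_{d+1}B$, and as $C_i^-=B_i^-$, we get $C\le_i B$.\hfill\qed
\end{proof}

\section{Conclusion}

The proof gives slightly more than the theorem. The injections $s$ and
$b$ show that a proper tiling with $N$ boxes has exactly $N-1$
separations. Moreover, there is an arc from each box $A\neq Y$ to
$\sigma(A)$. So $h$ defines the only linear order in which, for every
separation, the boxes below it precede the boxes above it.

Francis and Gon\c{c}alves also ask about systems of boxes that do not
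fill the cube. Our argument does not extend to them, because
Lemma~\ref{lem:order} fails even for the three pairwise disjoint boxes
\[
[0,3]\times[0,1]\times[2,3],\quad
[0,1]\times[2,3]\times[0,3],\quad
[2,3]\times[0,3]\times[0,1].
\]
Each of them would have to precede the next, cyclically. In particular,
no proper $3$-tiling contains a scaled copy of this system. The
existence of disjoint boxes that cannot be completed in this way was
already shown, for every $d\ge 3$, by Gao and Jackson~\cite{GJ}.

\end{document}
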